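\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,adjustbox}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{A short solution of the prism manifold realization problem for $q<0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballinger, Hsu, Mackey, Ni, Ochse and Vafaee on the prism manifolds $P(p,q)$, $q<0$, that arise from positive integral surgery on a knot in $S^3$. The changemaker vector of such a surgery has exactly four odd entries. Halving it produces a linear lattice with a parity, and the parity makes the classification brief. A single construction, starting from three Hopf fibers, then realizes each changemaker vector by a primitive/Seifert-fibered knot.
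\end{abstract}

\maketitle

\section{Introduction}

Every closed orientable three-manifold is a surgery on a link in $S^3$, but it is hard to tell when one component suffices. For manifolds with finite fundamental group, the basic question is the following.

\begin{ques}
Which spherical three-manifolds result from positive integral surgery on a knot in $S^3$?
\end{ques}

Greene answered this for lens spaces~\cite{Greene13}, and Gu for the tetrahedral, octahedral and icosahedral manifolds~\cite{Gu}. What remains are the prism manifolds $P(p,q)$, with Seifert invariants $(-1;(2,1),(2,1),(p,q))$. The case $q<0$ was treated by Ballinger, Hsu, Mackey, Ni, Ochse and Vafaee~\cite{PrismI}, and the case $q>0$ in~\cite{PrismII,PrismIII}. Our purpose is to reprove the main theorem of~\cite{PrismI}, as stated in its 2016 version, together with its converse.

\begin{theorem}\label{thm:main}
Let $p>1$ and $q<0$ be relatively prime, and suppose that $S^3_{4|q|}(K)\cong P(p,q)$. Then $P(p,q)$ appears in Table~\ref{tab:families}, and there is a Berge--Kang knot $K'$ with $S^3_{4|q|}(K')\cong P(p,q)$ and $\widehat{HFK}(K')\cong\widehat{HFK}(K)$. Conversely, every manifold in Table~\ref{tab:families} is the $4|q|$--surgery on a Berge--Kang knot.
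\end{theorem}

\begin{table}[ht]\centering
\caption{The six families. Throughout, $p>1$ and $r$ are odd.}\label{tab:families}
\renewcommand{\arraystretch}{1.2}
\begin{adjustbox}{max width=\textwidth}
\begin{tabular}{@{}lll@{}}\toprule
Type & $-q$ & Range\\ \midrule
1A & $(p^2-3p+4)/2$ & $p\ge7$\\
1B & $(p^2-3p+4)/22$ & $p\equiv17,19 \pmod{22}$, $p>22$\\
2 & $(r^2p+1)/|4r+2|$ & $r\equiv-1\pmod 4$, $r\ne-1,3$, $p\equiv2r-3\pmod{4r+2}$\\
3A & $(p+1)(p+4)/(2r)$ & $r\ge1$, $p\equiv-1\pmod{2r}$, $p\ge4r-1$\\
3B & $(p+1)(p+4)/(2r)$ & $r\ge5$, $p\equiv r-4\pmod{2r}$, $p\ge3r-4$\\
4 & $((2r+1)^2p+1)/(2r^2)$ & $r\ne-3,-1,1$, $p\equiv4r-1\pmod{2r^2}$, $p\ge4r-1$\\
5 & $(r^2p+1)/(r^2-2r-1)$ & $r\ne1$, $p\equiv2r-5\pmod{r^2-2r-1}$, $p\ge2r-5$\\
Sporadic & \multicolumn{2}{l}{$P(11,-30)$, $P(17,-31)$, $P(13,-47)$, $P(23,-64)$}\\ \bottomrule
\end{tabular}
\end{adjustbox}
\end{table}

\begin{rmk}
By a Berge--Kang knot we mean a primitive/Seifert-fibered knot in the sense of Dean~\cite{Dean}. The name comes from~\cite{PrismI} and refers to the enumeration of these knots in the unpublished manuscript~\cite{BK}, on which \cite{PrismI} relies for the existence of $K'$. Shang later exhibited such knots family by family, using explicit words~\cite{Shang}. We verify Dean's definition directly and use neither source.
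\end{rmk}

Like~\cite{PrismI}, we start from Greene's obstruction~\cite{Greene15}. It says that the lattice $\Delta(p,q)$ of the plumbing bounded by $P(p,q)$ is the orthogonal complement of a vector of the following kind.

\begin{definition}
A vector $\sigma$ with nonnegative integer entries is a \emph{changemaker} if every integer from $0$ to the sum of all entries is a sum of some of the entries. Equivalently~\cite[Lemma~3.2]{Greene15}, when the entries are listed in increasing order, each exceeds the sum of its predecessors by at most one.
\end{definition}

From there the proof has three ingredients.

First, $\sigma/2$ is an integral vector with respect to a different orthonormal basis. This replaces $\Delta(p,q)$ by a lattice with a basis of \emph{odd} vectors $w_i$ that satisfy $\ip{w_i}{w_j}=\min(|w_i|,|w_j|)-1$. This identity does the work of the involutions, intersection graphs and blocked vectors of~\cite{PrismI}. It also displays $p$ and $q$, so we need not classify D-type lattices up to isomorphism.

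Second, one statement, Proposition~\ref{prop:cap}, determines all the large entries of $\sigma$ from the first few distinct ones. A case analysis remains, but it only has to find those first few.

Third, we build $K'$ from the lattice embedding itself. It therefore has the prescribed changemaker vector. No separate computation of orientations or Alexander polynomials is needed, and overlaps between the families play no role.

Several ideas are borrowed. Irreducible vectors, unbreakable vectors and standard bases come from Greene~\cite{Greene13}, and Lemmas~\ref{lem:root}, \ref{lem:supply} and~\ref{lem:split} are variants of his arguments. The parity behind Proposition~\ref{prop:half} is used, in a different way, in~\cite{PrismI,PrismII}. Our change of basis is the triality of $D_4$. Its closest precedent is in~\cite{PrismIII}, where a linear lattice and an embedding of $D_4\oplus\Z^{n-2}$ in $\Z^{n+2}$ arise from a rational ball when $q<p<2q$. For the relation between chain links and genus one open books, see Baker~\cite{Baker}. We use no result of~\cite{Greene13,PrismI,PrismII,PrismIII}.

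\subsection{Organization}
Section~\ref{sec:back} states the input from Floer homology. Section~\ref{sec:D} halves $\sigma$, and Section~\ref{sec:change} proves Proposition~\ref{prop:cap}. The classification takes up Sections~\ref{sec:more}--\ref{sec:less}, and Section~\ref{sec:pq} computes $p$ and $q$. In Section~\ref{sec:knots} we construct the knots and prove Theorem~\ref{thm:main}.

\section{Background}\label{sec:back}

For a vector $x$ we write $|x|=\ip xx$ for its norm. The symbol $b^{[s]}$ stands for $s$ copies of $b$, and $[\mathcal P]$ is $1$ or $0$ according as the statement $\mathcal P$ is true or false.

Expand $-q/p=[a_0-1,a_1,\dots,a_n]^-$ as a Hirzebruch--Jung continued fraction, with $n\ge1$ and all $a_i\ge2$. The \emph{D-type lattice} $\Delta=\Delta(p,q)$ has a \emph{vertex basis} $x_*,x_{**},x_0,\dots,x_n$ with norms $2,2,a_0,\dots,a_n$. The pairs $(x_*,x_0)$, $(x_{**},x_0)$ and $(x_i,x_{i+1})$ have inner product $-1$, and all other pairs are orthogonal. This form is the sum of the form of the root lattice $D_{n+3}$ and a nonnegative diagonal form. It is thus positive definite, with no vector of norm one. Its determinant is $4|q|$.

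The Seifert invariants show that $P(p,q)$ bounds the plumbing $X(p,q)$ with intersection form $-\Delta$. Let $W_{4|q|}(K)$ be the trace of the $4|q|$--surgery on $K$.

\begin{theorem}[Greene; Ozsv\'ath--Szab\'o]\label{thm:input}
Suppose that $S^3_{4|q|}(K)\cong P(p,q)$, and let $Z=X(p,q)\cup-W_{4|q|}(K)$. There is an isometry $(H_2(Z),-Q_Z)\cong\Z^{n+4}$ that takes a generator of $H_2(-W_{4|q|}(K))$ to a changemaker $\sigma$ and takes $\Delta$ onto $\sigma^\perp$. The vector $\sigma$ determines $\widehat{HFK}(K)$.
\end{theorem}

\begin{proof}
The manifold $P(p,q)$ is an L-space~\cite[Proposition~2.3]{OSlens}, and $X(p,q)$ is sharp because its graph has at most one bad vertex~\cite[Corollary~1.5]{OSplumb}. So \cite[Theorem~3.3]{Greene15} gives the isometry, with $\Delta\subset\sigma^\perp$ and $|\sigma|=4|q|$. The two lattices have the same determinant, hence are equal.

By~\cite[Lemma~2.5 and Proposition~3.1]{Greene15}, the torsion coefficient $t_i(K)$ vanishes for $i>2|q|$. For $0\le i\le2|q|$ it is the minimum of $(|\mathfrak c|-n-4)/8$ over characteristic vectors $\mathfrak c$ with $\ip{\mathfrak c}\sigma+4|q|\equiv2i\pmod{8|q|}$. Thus $\sigma$ determines the Alexander polynomial, which determines $\widehat{HFK}(K)$ by~\cite[Theorem~1.2]{OSlens}.
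\end{proof}

\section{D-type lattices}\label{sec:D}

Until Section~\ref{sec:pq} we assume that $\Delta=\sigma^\perp$ for a changemaker $\sigma\in\Z^{n+4}$.

\subsection{Halving the changemaker}
As $\Delta$ has no vector of norm one, the entries of $\sigma$ are positive, and the least is $1$. Hence $x_*=\eps_0-\eps_1$ and $x_{**}=\eps_2-\eps_3$ for four distinct standard basis vectors $\eps_i$.

The vector $x_*+x_{**}$ pairs evenly with all of $\Delta$. The reduction of $\Delta$ modulo $2$ is the hyperplane orthogonal to $\sigma$, so $\sigma\equiv x_*+x_{**}\pmod2$. Thus $\sigma$ has exactly four odd entries. After exchanging $x_*$ and $x_{**}$ if necessary, its entries at $\eps_0,\dots,\eps_3$ are $1,1,2m+1,2m+1$ for some $m\ge0$. Put
\[
U=\eps_0+\eps_1,\qquad V=\eps_2+\eps_3,\qquad G=\tfrac12(V-U),\qquad H=\tfrac12(V+U).
\]
Then $U=H-G$ and $V=H+G$.

Call the other $n$ standard basis vectors \emph{ordinary coins}. Together with $G$ and $H$ they form an orthonormal set, the \emph{coins}, and we write $\Z^{n+2}$ for its span. This lattice contains $\rho=\sigma/2$. The \emph{value} of $x$ is $\nu(x)=\ip x\rho$. Ordinary coins have positive values, and
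\[
\nu(G)=m,\qquad \nu(H)=m+1,\qquad\nu(U)=1,\qquad\nu(V)=2m+1.
\]
A \emph{relation} is a vector of $\Z^{n+2}$ of value zero. A vector $x$ is \emph{odd} or \emph{even} according to the parity of $\ip xV$. So the even vectors are the integer combinations of $U$, $V$ and the ordinary coins.

\begin{prop}\label{prop:half}
The vectors $w_i=\frac12(x_*+x_{**})+x_0+\dots+x_i$, $0\le i\le n$, are odd and form a basis of the lattice of relations. They satisfy $|w_0|=a_0-1$, $|w_i|-|w_{i-1}|=a_i-2$, and
\begin{equation}\label{eq:gram}
\ip{w_i}{w_j}=\min(|w_i|,|w_j|)-1\qquad(i\ne j).
\end{equation}
\end{prop}

\begin{proof}
Project orthogonally away from $x_*$ and $x_{**}$. A vector $x\in\Delta$ goes to $\frac12(\alpha U+\beta V)$ plus a combination of ordinary coins, where $\alpha=\ip xU$ and $\beta=\ip xV$. Since $\ip x\sigma=0$, the integers $\alpha$ and $\beta$ have the same parity, so the image is a relation. Every relation arises in this way.

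The images $w_0,x_1,\dots,x_n$ of $x_0,\dots,x_n$ therefore form a basis of the relations. Only the first is odd, because $\beta\equiv\ip x{x_{**}}\pmod2$. The formulas follow from the definition of $\Delta$.
\end{proof}

\subsection{Points and roots}
We call the $w_i$ \emph{points}. The norm of a point is its \emph{level}, and the words \emph{higher} and \emph{lower} refer to levels. A \emph{root} is a difference of two distinct elements of $\{0,w_0,\dots,w_n\}$, which are its \emph{ends}. Thus the odd roots are the points and their negatives, and the even roots are the differences of points.

We may negate all points at once without affecting~\eqref{eq:gram}. If $m=0$, then $w_0=\pm G$ (see Section~\ref{sec:equal}) is orthogonal to the other points and may also be negated alone. We use this freedom without comment.

A nonzero relation is \emph{irreducible} if it is not a sum of nonzero relations $x,x'$ with $\ip x{x'}\ge0$.

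\begin{lemma}\label{lem:root}
Every irreducible relation is a root.
\end{lemma}

\begin{proof}
Write it as $x=\sum s_i(w_i-w_{i-1})$, with $w_{-1}=0$ and $s_{n+1}=0$. Then
\[
|x|=\sum_{i=0}^n(s_i-s_{i+1})^2+\sum_{i=0}^n(a_i-2)s_i^2 .
\]
We may assume that $\max s_i>0$. Let $j,\dots,k$ be a maximal run of indices at which the maximum is attained, and let $v=w_k-w_{j-1}$. On $v$, each linear form squared above takes either the value $0$ or the sign of its value on $x$. So $\ip v{x-v}\ge0$, and $x=v$.
\end{proof}

The levels of the ends of an even root $v$ differ by $|v|-2$. If $|v|\ge3$, we call the lower end the \emph{foot} and the higher end the \emph{head}, and we say that $v$ \emph{rises} if it equals its head minus its foot. For a rising root $v$ with foot $y_1$ and head $y_2$, and any point $y$, Equation~\eqref{eq:gram} gives
\begin{equation}\label{eq:rule}
\ip vy=\begin{cases}-1,&y=y_1,\\ |v|-1,&y=y_2,\\ \min(|y|,|y_2|)-\min(|y|,|y_1|),&\text{otherwise.}\end{cases}
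\end{equation}
So $\ip vy$ is positive when $y$ is higher than the foot, and it vanishes at all remaining points except the foot.

An even root of norm at least $3$ is a \emph{step} if no point has level strictly between the levels of its ends. The pair of these two levels is its \emph{gap}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Two points of the same level differ by $c-c'$, for ordinary coins $c,c'$ of equal value. Permuting ordinary coins of equal value permutes the points, transitively on each level.
\item Two roots with a common nonzero end are not orthogonal.
\item If an even root of norm at least $3$ is orthogonal to a point that is alone at its level, then its foot is higher than that point.
\item Two steps with the same gap have the same norm $N$ and pair to $\pm(N-2+k)$, where $k$ is the number of common ends. Two steps with different gaps pair to $\pm1$ if the head of one is the foot of the other, and to $0$ otherwise.
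\end{enumerate}
\end{lemma}

\begin{proof}
The even relations of norm $2$ are the vectors $c-c'$ in (1). Each is irreducible, hence is the difference of two points of the same level. By~\eqref{eq:gram}, the reflection in $c-c'$ exchanges these two points and fixes the rest. This proves (1). The other parts are read off from~\eqref{eq:gram} and~\eqref{eq:rule}.
\end{proof}

\section{Changemaker lattices}\label{sec:change}

We identify a set of coins with its sum, so that its norm is its cardinality. An ordinary coin is \emph{small} if its value is at most $m$, and \emph{large} otherwise. Let $S$ be the set of small coins. Ordinary coins of value $1$ and $2$ are called \emph{ones} and \emph{twos}. The letters $e,e',e''$ denote ones, and $E$ is the set of all ones.

List the small coins by increasing value, then $G$ and $H$, then the large coins by increasing value. Let $\Sigma_c$ be the total value of the ordinary coins before $c$. Halving the changemaker inequalities gives
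\[
\nu(c)\le1+\Sigma_c\ \ (c\text{ small}),\qquad m\le1+\nu(S),\qquad \nu(c)\le2m+2+\Sigma_c\ \ (c\text{ large}).
\]
In particular, each initial part of the list has subsets of every value up to its total.

\begin{lemma}\label{lem:supply}
Let $X$ be a set of ordinary coins. Any relation of one of the following forms is a root.
\begin{enumerate}
\item $c-A$, where $c$ is a coin and $A$ is a set of other coins of positive value.
\item $c-X-U$, where $c\notin X$ is small.
\item $c-X-2H$, where $c\notin X$ is ordinary, and no ordinary coin outside $X$ has value $\nu(H+X')$ for a subset $X'\subset X$.
\item $S+H-2G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the relation as a sum of relations $v=x+x'$ with $\ip x{x'}\ge0$. A coordinate of $v$ equal to $0$ or $\pm1$ contributes at most $0$ to $\ip x{x'}$. It contributes $0$ only if it goes wholly to $x$ or to $x'$, and it contributes $-1$ only if it splits as $0=1-1$. A coordinate $\pm2$ contributes at most $1$, with equality only if it is halved.

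So either $x$ and $x'$ share out the terms of $v$, or we are in case (3) or (4), the coefficient $2$ is halved, and they share out the terms of $v+c'-c'$ for a coin $c'$ absent from $v$.

In (1) and (3), the summand without $c$ has value zero only if it vanishes. In (2), the summand containing $-H$ must contain both $c$ and $G$, so the other summand vanishes. In (4) we have $\nu(S)=m-1$. The summand without $H$ is $X'-jG$, or $X'-G\pm c'$ with $c'$ large, where $X'\subset S$. Again it has value zero only if it vanishes. Thus $v$ is irreducible, and Lemma~\ref{lem:root} applies.
\end{proof}

It follows that $G$ and each ordinary coin have a \emph{standard relation}, meaning a root of the following form.
\begin{itemize}
\item For a small coin $c$: $c-X-U$, with $X$ a set of earlier coins.
\item For $G$: $G-A$ with $A\subset S$ if $\nu(S)\ge m$, and $S+H-2G$ if $\nu(S)=m-1$.
\item For a large coin $c$: $c-A$, where $A$ is a set of earlier coins of positive value, or else $2H$ plus all earlier ordinary coins.
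\end{itemize}
Any choice of these $n+1$ relations is linearly independent, since each involves a new member of the basis formed by $U$, $G$ and the ordinary coins. So they are the edges of a spanning tree on $\{0,w_0,\dots,w_n\}$.

A \emph{payment} is a root $c-A$ of one of two kinds. Either it is odd, $c$ is a coin, and $A$ is a sum of distinct other coins. Or $c$ is ordinary, and $A$ is a sum of distinct terms chosen from $U$, $V$ and the other ordinary coins. A \emph{subsum} of $A$ is a sum of some of these terms. As $2H=U+V$, every standard relation except $S+H-2G$ is a payment.

\begin{lemma}\label{lem:split}
Let $c-A$ be a payment with ends $y_1,y_2$, and let $y\ne y_1,y_2$ be a point with $|y_1|\le|y|\le|y_2|$. Then $y-y_1$ or $y-y_2$ equals $\pm(c'-A')$, where $A'$ is a subsum of $A$ and $c'$ is a coin absent from $c-A$.

Moreover, an even payment of norm at least $3$ is a step unless some ordinary coin absent from it has the value of a subsum $A'$ with $2\le|A'|<|A|$.
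\end{lemma}

\begin{proof}
By~\eqref{eq:gram}, $x=y-y_1$ and $x'=y_2-y$ pair to $-1$. Expand them in the basis of coins if the payment is odd, and in the orthogonal basis formed by $U$, $V$ and the ordinary coins if it is even. Every coordinate contributes at most $0$ to $\ip x{x'}$. Hence exactly one contributes, and it belongs to a basis vector $c'$ of norm one absent from $c-A$.

So $x$ and $x'$ share out the terms of $\pm(c-A)+c'-c'$, and the one without $c$ is $\pm(c'-A')$. If the payment is even and $|y_1|<|y|<|y_2|$, then $|x|,|x'|\ge3$, which gives the bounds on $|A'|$.
\end{proof}

\begin{definition}
A \emph{segment} consists of $G$, $H$ and all ordinary coins of value at most $\ell$, for some $\ell\ge\max(m,1)$. We denote it by the corresponding part $\rho'$ of $\rho$, and we write $\Sigma(\rho')$ for the sum of its values. The points and relations \emph{of} $\rho'$ are those supported on it.

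The segment is \emph{full} if its points span its relations over $\mathbb Q$ and, in case $\nu(S)=m-1$, they include every point of level at most $|S+H-2G|$. A \emph{cap} is a vector $\theta$ supported on the segment such that $\ip\theta y=|y|-1$ for each point $y$ of the segment.
\end{definition}

The spanning condition just says that the segment has one point fewer than it has coins. Two caps of a full segment differ by an integer multiple of $\rho'$. Since $\rho'$ is odd, the values of two odd caps are congruent modulo $2|\rho'|$.

\begin{prop}\label{prop:cap}
Let $\rho'\ne\rho$ be a full segment with $|\rho'|\ge2$. Then the coins outside $\rho'$ all have the same value $\tau\le1+\Sigma(\rho')$. There is an odd cap $\theta$ of value $\pm\tau$ such that the remaining points are the vectors $\theta\mp z$, where $z$ runs over these coins.
\end{prop}

\begin{proof}
We first show that every other point $y$ is higher than all points of $\rho'$. The standard relations of the coins of $\rho'$ form a spanning tree on the points of $\rho'$ and $0$. If $y$ were not higher, its level would lie weakly between the norms of the ends of one of these relations. Then $y$ would be supported on $\rho'$. For $S+H-2G$ this is part of the definition of fullness. For a payment $c-A$ it follows from Lemma~\ref{lem:split}, because $\nu(c')\le\nu(c)$.

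By~\eqref{eq:gram}, every other point therefore restricts to an odd cap on $\rho'$.

Let $z$ be the first coin outside $\rho'$, let $\tau$ be its value, and let $z-A$ be its standard relation. Then $\tau\le1+\Sigma(\rho')<2|\rho'|$, so $A$ is not a difference of odd caps. Hence exactly one end of $z-A$ is not supported on $\rho'$, and this end is $\theta\mp z$ for an odd cap $\theta$. By Lemma~\ref{lem:basic}(1), we get such a point for each coin of value $\tau$.

Adding these coins gives a full segment $\rho''$, of which $\theta$ is again an odd cap. Suppose there were a further coin, and let $\tau'>\tau$ be the value of the first one. The argument above would give $\tau'\equiv\pm\tau\pmod{2|\rho''|}$. This is impossible, since $\tau+\tau'\le2\Sigma(\rho'')<2|\rho''|$.
\end{proof}

It remains to find one full segment. The next three sections prove the following statement, according to the value of $\nu(S)\ge m-1$. In each case the spanning condition holds by counting the points found.

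\begin{prop}\label{prop:list}
Some full segment, together with its points, is a row of Table~\ref{tab:segments}.
\end{prop}

\begin{table}[ht]\centering
\caption{Full segments $(m,m+1;\text{ordinary values})$, with their points in order of level and a cap. Here $e$ runs over the ones, $f$ runs over the coins marked with the exponent $[s]$, and $F$ is the sum of the latter. The remaining ordinary coins are $a$ and $b$, in this order.}\label{tab:segments}
\renewcommand{\arraystretch}{1.3}
\begin{adjustbox}{max width=\textwidth}
\begin{tabular}{@{}lllll@{}}\toprule
Row & Segment & Range & Points & Cap $\theta$\\ \midrule
1A & $(m,m+1;1^{[m+1]})$ & $m\ge2$ & $G-E+e$;\ \ $H-E$ & $-E$\\
1B$_1$ & $(m,m+1;1^{[m]},2m+1,4m+3)$ & $m\ge1$ & $G-E$;\ \ $a-H-E$; & $a-3b-E$\\
 & & & $2a-b+G-E+e$;\ \ $2a-b+H-E$ & \\
1B$_2$ & $(m,m+1;1^{[m]},2m+2,4m+3)$ & $m\ge1$ & $G-E$;\ \ $b-a-H-E$; & $-3a-b-E$\\
 & & & $b-2a+G-E+e$;\ \ $b-2a+H-E$ & \\
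$2_+$ & $(2s,2s+1;1,2^{[s]})$ & $s\ge1$ & $G-F$;\ \ $H-F-e$;\ \ $G-F+f-2e$ & $-H-F-2e$\\
$2_-$ & $(2s+1,2s+2;1,1,2^{[s]})$ & $s\ge0$ & $G-F-e$;\ \ $H-F-E$;\ \ $H-F-f$ & $G+2H-F$\\
3A & $(m,m+1;1^{[m-1]},(2m)^{[s]})$ & $m\ge2$, $s\ge0$ & $E+H-f$;\ \ $E+e-G$;\ \ $E+H-2G$ & $E-2G-F$\\
3B & $(m,m+1;1^{[m-1]},2m,(2m+1)^{[s]})$ & $m,s\ge1$ & $E+H-a$;\ \ $E-G+f-a$; & $E-2G-a-F$\\
 & & & $E+e-G$;\ \ $E+H-2G$ & \\
$4_+$ & $(1,2;3,4^{[s]})$ & $s\ge1$ & $f-a-G$;\ \ $H-2G$;\ \ $2H-G-a$ & $2H-G+F$\\
$4_-$ & $(1,2;1,4^{[s]},4s+1)$ & $s\ge1$ & $G-e$;\ \ $G+F-a$;\ \ $H-e+F-a$; & $G+2H+F$\\
 & & & $G+2H+F-f-a$ & \\
$5_+$ & $(1,2;2^{[s]})$ & $s\ge0$ & $H-f$;\ \ $H-2G$ & $2H-G+F$\\
$5_-$ & $(0,1;2^{[s]},2s+1)$ & $s\ge0$ & $-G$;\ \ $H+F-a$;\ \ $F+f-a-H$ & $F-2a-H$\\
$5_0$ & $(0,1;1^{[s]})$ & $s\ge1$ & $G$;\ \ $H-f$ & $H$\\
S$_1$ & $(3,4;1,2)$ & & $G-e-a$;\ \ $H-2a$;\ \ $G+e-2a$ & $2V+e-a$\\
S$_2$ & $(1,2;1,5)$ & & $G-e$;\ \ $G+2H-a$;\ \ $2G+H+e-a$ & $2V+e+a$\\
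S$_3$ & $(4,5;1,1,2)$ & & $G-E-a$;\ \ $G-2a$;\ \ $H-e-2a$ & $-2V-E-3a$\\
S$_4$ & $(2,3;1,1,7)$ & & $G-E$;\ \ $2G+H-a$;\ \ $G+2H-e-a$ & $-E-5a$\\ \bottomrule
\end{tabular}
\end{adjustbox}
\end{table}

When $m\ge1$, each one $e$ gives a root $d_e=U-e$. It has norm $3$, so it is a step.

\section{$\nu(S)>m$}\label{sec:more}

Here $m\ge1$. Let $A,B\subset S$ have values $m$ and $m+1$. Then $y=G-A$ and $y'=H-B$ are odd roots, so \eqref{eq:gram} gives $|A\cap B|=\min(|A|,|B|)$. Therefore
\begin{equation}\label{eq:nested}
\text{every subset of $S$ of value $m$ lies in every subset of value $m+1$.}
\end{equation}
In particular $B=A+e$, and we may take $y$ and $y'$ to be points. Their levels differ by one.

\begin{lemma}
$B=S$.
\end{lemma}

\begin{proof}
Otherwise let $c$ be the first small coin outside $B$, with standard relation $v=c-X-U$. Then $X\subset B$. If $e\in X$, then $\ip vy=|X|$ and $\ip v{y'}=|X|-1$, where $1\le|X|=|v|-3$. This violates~\eqref{eq:rule} whichever of $\pm v$ rises. So $X\subset A$. The set $A-X+c$ has value $m+1$, so $X=\emptyset$ by~\eqref{eq:nested}, and $c$ is a one.

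Now $y''=H-A-c$ is a second point at the level of $y'$. By~\eqref{eq:nested}, $A$ is the only subset of value $m$, so $y$ is alone at its level by Lemma~\ref{lem:basic}(1). The standard relation of the first coin of $A$ is orthogonal to $y$, so its foot is at least as high as $y'$ and $y''$. Yet it pairs to $-1$ or $-2$ with each of them, contrary to~\eqref{eq:rule}.
\end{proof}

Thus $y'=H-S$, and $y_e=G-S+e$ is a point for each one $e$. Apply Lemma~\ref{lem:split} to the payment $y_e$. The coin $c'$ can only be $e$, and then $A'$ is a single one. So the $y_e$ are precisely the lowest points. If $S=E$, we obtain row 1A, or row $2_-$ with $s=0$.

Otherwise let $v=c-X-U$ be the standard relation of any small coin $c\notin E$. Then $X\ne\emptyset$, and
\[
\ip v{y_e}=|X\setminus\{e\}|,\qquad\ip v{y'}=|X|-2 .
\]
By~\eqref{eq:rule}, at most one of the numbers $\ip v{y_e}$ is nonzero. If one is, it equals $1$, and $-v$ rises from $y_e$.

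If $|E|\ge2$, this forces $E=\{e,e'\}$ and $X=\{e\}$. So every such $c$ is a two and gives the point $y_{e'}-v$. This is row $2_-$.

Suppose that $E=\{e\}$. The next coin is a two. For each two $f$, the root $f-e-U$ is orthogonal to $y_e$ and pairs to $-1$ with $y'$. So it rises from $y'$ to a point $y_f=G-S+f-e$.

Suppose there were a small coin of value at least $3$, and let $c$ be the first. Then $-v$ would rise from $y_e$, so it would pair positively with $y'$ and with every $y_f$. The first condition gives $X=\{f\}$ for a two $f$, but then $\ip v{y_f}=0$. So there is no such coin, and we obtain row $2_+$.

\section{$\nu(S)=m$}\label{sec:equal}

We may take $w=G-S$ to be a point. Every coin absent from $w$ has value greater than $m$, so Lemma~\ref{lem:split} shows that $w$ is lower than all other points. We will use two facts.
\begin{enumerate}
\item[(a)] An odd root other than $\pm w$ pairs with $w$ to $\pm|S|$. An even root pairs with $w$ to $\pm1$ if its foot is $w$, and to $0$ otherwise.
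\item[(b)] If the chosen standard relations other than $w$ are all even, then the $n+1$ standard relations do not split into two nonempty mutually orthogonal families.
\end{enumerate}
The first follows from~\eqref{eq:gram}. The second follows from Lemma~\ref{lem:basic}(2), since these relations form a tree with a single edge at $0$.

\subsection{$S$ contains a coin of value at least $2$}
Let $c$ be any such coin and $v=c-X-U$ its standard relation. Then $\ip vw=|X|$. By (a), $X$ is a single coin $c'$, and $w-v=H-S+c'-c$ is a point of level $|w|+2$. For the first such $c$, the coin $c'$ is a one and $c$ is a two. Thus $y_{e,f}=H-S+e-f$ is a point for every one $e$ and every two $f$.

Any two points of this level differ by a vector of norm $2$. Hence $S$ consists of ones and twos, and it contains either a single one or a single two.

Suppose there are distinct ones $e,e'$, and let $a$ be the two. The root $a-e-e'$ pairs to $1$ with $w$, so $w-a+e+e'$ is a point of level $|w|+1$. Given a third one $e''$, its difference with $y_{e'',a}$ would have norm $5$ instead of $3$. So we obtain row S$_3$.

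Suppose that $E=\{e\}$. Then $\ip{d_e}w=0$, and $\ip{d_e}{y_{e,f}}=1$ for all $f$. If $d_e$ rose, its head would have level $|w|+2$. It would then be some $y_{e,f}$, and that pairing would be $2$. So $-d_e$ rises, and every $y_{e,f}$ is its foot. Thus there is a single two, and we obtain row S$_1$.

\subsection{$m=0$}
If there are ones, the odd roots $H-e$ give row $5_0$. Otherwise the set $F$ of twos is nonempty, and $u_f=f-2H$ is a step for each $f\in F$, by Lemmas~\ref{lem:supply} and~\ref{lem:split}.

By (b), some ordinary coin has odd value. Let $a$ be the first. Its standard relation gives a point $y=H+X-a$. We have $\ip{u_f}y=[f\in X]-2$, and a step of norm $5$ never pairs to $\pm2$ with a point. So $F\subset X$, and each $u_f$ rises from $y$. As $u_f$ has only one foot, $a$ is the only coin of its value.

Let $c$ be the first coin of value greater than $2$. If its value is even, Lemma~\ref{lem:supply}(3) gives a root $v=2H+F'-c$ with $\emptyset\ne F'\subset F$. Then $\ip vy\ge2$, so $v$ rises. But $\ip v{y+u_f}\le\ip vy-3$ at the higher point $y+u_f$, contrary to~\eqref{eq:rule}. Hence $c=a$ and $X=F$, and we obtain row $5_-$.

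\subsection{$m\ge1$ and $S=E$}
The steps $d_e$ are orthogonal to $w$.

\begin{lemma}\label{lem:six}
Let $c$ be a large coin and $F'$ a set of earlier large coins with $\nu(c-F')\ge0$. Suppose that $\nu(c-F')\le2m+1$, or that $F'$ contains all earlier large coins. Then $c$ has a standard relation $v=c-F'-A$ as in the following table. The last column requires $m=1$.
\[
\begin{array}{c|cccccc}
A&0&e&V&V+e&V+e+e'&2H+e\\ \hline
\ip vw&0&1&-1&0&1&1
\end{array}
\]
\end{lemma}

\begin{proof}
According to the value of $c-F'$, we can take $A$ to be $X$, or $H+X$ with $X\ne E$, or $V+X$, or $2H+E$, where $X\subset E$. Then $\ip vw$ is $|X|$, $|X|$, $|X|-1$ or $m$, respectively. Now apply (a), noting that $v$ is odd in the second case only.
\end{proof}

In particular, every large coin has value at least $2m+1$.

\begin{lemma}
If some coin has value $2m+1$, then we obtain row \textup{1B}$_1$.
\end{lemma}

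\begin{proof}
Let $F$ be the set of such coins. For $f\in F$, the root $f-V$ rises from $w$ to a point $y_f=f-H-E$ of level $|w|+1$. These roots are orthogonal to the $d_e$, so by (b) there is a coin of greater value. Let $b$ be the first. Take $v=b-F'-A$ as in Lemma~\ref{lem:six}, with $F'\subset F$ as large as possible. Then $F'=F$ unless $A$ is $0$ or $e$.

In every case $\ip v{f-V}$ is $0$ or $\pm1$. By~\eqref{eq:rule}, a root rising from $w$ pairs to at least $2$ with $f-V=y_f-w$. So the foot of $v$ is higher than $w$. Hence $A$ is $0$ or $V+e$, and $v$ pairs nontrivially with at most one $y_f$.

If $A=0$, then $|F'|\ge2$ and $\ip v{y_f}=-1$ for all $f\in F'$, a contradiction. So $A=V+e$, and $\ip v{y_f}=1$ for all $f\in F$. Thus $F$ is a single coin $a$, and $-v$ rises from $y_a$.

By Lemma~\ref{lem:split}, $v$ is a step, of norm $5$. As $\ip v{d_e}=1$ and $\ip{d_e}{y_a}=0$, Lemma~\ref{lem:basic}(4) shows that $d_e$ rises from $y_a-v$. Since $d_e$ has only one foot, $b$ is the only coin of its value.
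\end{proof}

Assume from now on that no coin has value $2m+1$. Let $F$ be the possibly empty set of coins of value $2m+2$. For $f\in F$, the roots $u_{e,f}=f-V-e$ are steps of norm $4$ by Lemma~\ref{lem:split}. They are orthogonal to $w$, and $\ip{u_{e,f}}{d_e}=1$.

By (b) there is a coin of value greater than $2m+2$. Let $a$ be the first. Take $v=a-F'-A$ as in Lemma~\ref{lem:six}, with $F'\subset F$ as large as possible. Then $F'=F$ if $\nu(A)\ge2m+2$, and $F'\ne\emptyset$ if $\nu(A)\le2m+2$.

\begin{lemma}
The root $v$ is a step with foot $w$. Either $A$ is $e$ or $V$, or else $F=\emptyset$ and $A$ is $V+e+e'$ or $2H+e$.
\end{lemma}

\begin{proof}
An ordinary coin of value less than $\nu(a)$ lies in $E$ or $F$. A subsum of $F'+A$ with value $1$ and norm at least $2$ is $U$, and then no one is absent from $v$. A subsum with value $2m+2$ and norm at least $2$ is a subsum of $A$, and then $F'=F$. So $v$ is a step by Lemma~\ref{lem:split}.

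Suppose that $\nu(A)\ge2m+2$ and $F\ne\emptyset$. Then $\ip v{u_{e,f}}=2$ and $|v|\ge5$, contrary to Lemma~\ref{lem:basic}(4). This also excludes $A=V+e$.

Suppose that $A=0$, and take distinct $f,f'\in F'$. The steps $u_{e,f}$ and $u_{e,f'}$ pair to $3$, so they have the same gap and exactly one common end. Each of $v$ and $d_e$ pairs to $\pm1$ with both of them. So each has a different gap from theirs, and has this common end as one of its own ends. But $\ip v{d_e}=0$, contrary to Lemma~\ref{lem:basic}(2).

In the four remaining cases $\ip vw=\pm1$.
\end{proof}

Let $y$ be the head of $v$. The steps $d_e$ and $u_{e,f}$ have feet higher than $w$, so any of them that pairs nontrivially with $v$ has foot $y$. Steps with a common foot have equal norms, so this cannot happen for steps of both kinds. In each case below it does happen for one kind. As a step has only one foot, $a$ is the only coin of its value.

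\begin{itemize}
\item $A=e$. Here $\ip v{d_e}=1$, so $\ip v{u_{e',f}}=[e=e']-[f\in F']$ vanishes for all $e'$ and $f$. Hence $m=1$ and $F'=F$. The step $d_e$ rises from $y$, and each $-u_{e,f}$ rises from $y+d_e$ by Lemma~\ref{lem:basic}(4). This is row $4_-$.
\item $A=V$. Here $\ip v{u_{e,f}}=2-[f\in F']$, so $F'=F$ and each $-u_{e,f}$ rises from $y$. By Lemma~\ref{lem:basic}(4), $d_e$ rises from $y-u_{e,f}$ for every $f$. Hence $|F|=1$. This is row 1B$_2$.
\item $A=V+e+e'$. Here $d_e$ rises from $y=2G+H-E+e+e'-a$. Using a third one in place of $e'$ would give $d_e$ a second foot. Hence $m=2$. This is row S$_4$.
\item $A=2H+e$. Here $m=1$, and $-d_e$ rises from $y=G+2H-a$. This is row S$_2$.
\end{itemize}

\section{$\nu(S)=m-1$}\label{sec:less}

We may take $w=S+H-2G$ to be a point. For each one $e$ we have $\ip{d_e}w=2$. So $w$ is the head of $d_e$, and $y_e=w-d_e=S+e-G$ is a point one level lower.

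Suppose that $S\ne E$. Let $c$ be the first coin of $S\setminus E$, and let $v=X+U-c$ be the negative of its standard relation. Then $\ip vw=|X|+2=|v|-1$, so $v$ rises with head $w$. By~\eqref{eq:rule}, $\ip v{y_e}$ is $|X|$ or $-1$. But it equals $|X|+1$ for $e\in X$. Hence $S=E$, and $|w|=m+4$.

\begin{lemma}\label{lem:lower}
Apart from $w$ and the $y_e$, every point of level at most $|w|$ is $E+H-c$ or $E-G+c-c'$, with $c,c'$ large. No large coin has value less than $2m$, and each coin $c$ of value $2m$ gives a point $E+H-c$.
\end{lemma}

\begin{proof}
Such a point $y$ involves a large coin, because $w$ and the $y_e$ span the relations among $G$, $H$ and the ones. By~\eqref{eq:gram}, $\ip y{y-w}=1$. A coordinate $k$ of $y$ contributes to this pairing $k(k+2)\ge-1$ at $G$, the even number $k(k-1)\ge0$ at $H$ or at a one, and $k^2$ at a large coin. Since $y$ is odd, it is one of
\[
X-G\pm c\pm c',\qquad X+H\pm c,\qquad X+H-2G\pm c,
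\]
with $X\subset E$ and $c,c'$ large. As $\nu(y)=0$, only $X-G+c-c'$ and $X+H-c$ can occur. These are lower than the $y_e$, so $\ip y{d_e}=0$ for all $e$. This means that $X=E$.

Finally, a large coin $c$ of value at most $2m$ gives an odd root $X+H-c$, which must be on this list.
\end{proof}

If there is no point of the form $E-G+c-c'$, the coins of value at most $2m$ form a full segment. This is row 3A, or row $5_+$ if $m=1$. So suppose that $y=E-G+c-c'$ is a point.

If $a$ is a coin of value $2m$, then \eqref{eq:gram} gives $\ip y{E+H-a}=m$, which forces $c'=a$. So $a$ is unique, and $c$ runs over the coins of value $2m+1$. This is row 3B.

If there is no coin of value $2m$, let $a$ be a large coin of least value. It gives a root $v=a-V-X$ with $X\subset E$, or $v=a-2H-E$. By Lemma~\ref{lem:split}, $v$ is a step. In each point of level at most $|w|$, the coordinates at the large coins sum to zero. So the head of $v$ is higher than $w$, and hence its foot is at least as high as $w$. Thus $\ip v{y_e}=0$ for all $e$, and $\ip vw\in\{0,\pm1\}$.

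The second condition excludes $a-2H-E$, which pairs with $w$ to $-m-1$. The first now reads $|X|+[e\in X]=1$ for all $e$, which forces $E=\emptyset$. So $m=1$, $\nu(a)=3$, and $-v$ rises from $w$ to $2H-G-a$. By~\eqref{eq:gram} this point pairs to $2$ with $y$, which again forces $c'=a$. So $a$ is unique, and $c$ runs over the coins of value $4$. This is row $4_+$.

The proof of Proposition~\ref{prop:list} is complete.

\section{The values of $p$ and $q$}\label{sec:pq}

\begin{theorem}\label{thm:lattice}
A D-type lattice $\Delta(p,q)$ is the orthogonal complement of a changemaker $\sigma$ if and only if $P(p,q)$ appears in Table~\ref{tab:families}. In that case $\rho=\sigma/2$ is a segment from Table~\ref{tab:segments}, followed in rows $2_\pm$, $4_\pm$ and $5_\pm$ by $t\ge0$ coins $z$ of value $\tau=\pm\nu(\theta)$, with points $\theta\mp z$. In rows $5_\pm$ we have $s+t\ge1$.
\end{theorem}

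\begin{proof}
Apply Proposition~\ref{prop:cap} to the segment $\rho'$ given by Proposition~\ref{prop:list}. Pairing with the listed points shows that the vector $\theta$ in Table~\ref{tab:segments} is a cap.

In rows 1A, 1B$_i$, 3A, 3B and S$_i$, this cap is even. So the value of any odd cap is at least $|\rho'|-|\nu(\theta)|$ in absolute value. In these rows
\[
|\rho'|-\Sigma(\rho')>|\nu(\theta)|+1 .
\]
Indeed, the two sides are $2m^2$ and $m+2$ in row 1A. The same numbers occur in rows 3A and 3B before the large coins are counted, and a large coin of value $k$ adds $k(k-1)$ on the left and $k$ on the right. In rows 1B$_i$ the left side exceeds $(4m+3)(4m+2)$, and the right side is at most $11m+10$. In rows S$_1$--S$_4$ the inequalities are $20>14$, $22>13$, $34>27$ and $50>38$. So in all these rows $\rho=\rho'$.

In row $5_0$, a further coin would have value $\tau\equiv\pm1\pmod{2s+2}$ with $2\le\tau\le s+2$. This forces $s=1$ and $\tau=3$, which is row $5_-$ with $s=0$.

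In the remaining cases $\theta$ is odd, and $|\nu(\theta)|\le1+\Sigma(\rho')<|\rho'|$. So $\theta$ is the only odd cap that Proposition~\ref{prop:cap} allows. When $s=t=0$, row $5_+$ has $n=0$ and row $5_-$ repeats row $5_0$, so we discard these two cases.

Now let $c_1<\dots<c_k$ be the levels of the points, with multiplicities $\mu_1,\dots,\mu_k$. Proposition~\ref{prop:half} gives the $a_i$. The identity $[\dots,b,2^{[\mu-1]},b',\dots]^-=[\dots,b-1,-\mu,b'-1,\dots]^-$ then turns the expansion of $-q/p$ into the ordinary continued fraction
\[
-q/p=[c_1-1,\ \mu_1,\ c_2-c_1,\ \mu_2,\ \dots,\ c_k-c_{k-1},\ \mu_k]^+ .
\]
This formula remains true if levels of multiplicity zero are inserted. Table~\ref{tab:pq} records the result. For example, in row $2_+$ the successive denominators are $1$, $1$, $2$, $3$, $8$, $8s+3$, $16s+14$ and $p=(16s+14)t+8s+3$.

Eliminating $m$, $s$ and $t$ gives exactly the formulas and ranges of Table~\ref{tab:families}. The subscript $\pm$ of a row is the sign of $r$.

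For the converse, take any row. Its points $w_0,\dots,w_n$, listed by level, are odd relations that satisfy~\eqref{eq:gram}. Put
\begin{equation}\label{eq:vertex}
x_*=\eps_0-\eps_1,\quad x_{**}=\eps_2-\eps_3,\quad x_0=w_0-\tfrac12(x_*+x_{**}),\quad x_i=w_i-w_{i-1}.
\end{equation}
These vectors lie in $\Z^{n+4}$ and span a copy of $\Delta(p,q)$ orthogonal to the changemaker $\sigma=2\rho$. In every row the numerator $-q$ equals $|\rho|$, so this copy is all of $\sigma^\perp$.
\end{proof}

\begin{table}[ht]\centering
\caption{The prism manifold of each row.}\label{tab:pq}
\renewcommand{\arraystretch}{1.25}
\begin{adjustbox}{max width=\textwidth}
\begin{tabular}{@{}llllll@{}}\toprule
Row & $\tau$ & $-q/p$ & $r$ & $p$ & $-q$\\ \midrule
1A & & $[m,m+1,1,1]^+$ & & $2m+3$ & $2m^2+3m+2$\\
1B$_1$ & & $[m,1,1,1,3,m,1,1]^+$ & & $22m+17$ & $22m^2+31m+11$\\
1B$_2$ & & $[m,1,2,1,2,m,1,1]^+$ & & $22m+19$ & $22m^2+35m+14$\\
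$2_+$ & $4s+3$ & $[s,1,1,1,2,s,2,t]^+$ & $4s+3$ & $8s+3+(16s+14)t$ & $8s^2+8s+2+r^2t$\\
$2_-$ & $4s+5$ & $[s+1,2,1,1,1,s,2,t]^+$ & $-4s-5$ & $8s+5+(16s+18)t$ & $8s^2+16s+7+r^2t$\\
3A & & $[m,s,2,m-1,1,1]^+$ & $2s+1$ & $2mr-1$ & $m(2mr+3)$\\
3B & & $[m,1,1,s,1,m-1,1,1]^+$ & $2s+3$ & $(2m+1)r-4$ & $(2m+1)(3m+(2m+1)s)$\\
$4_+$ & $4s+3$ & $[2,s,2,1,1,1,s,t]^+$ & $2s+1$ & $4r-1+2r^2t$ & $8r+6+(2r+1)^2t$\\
$4_-$ & $4s+5$ & $[1,1,s,1,1,1,2,s,1,t]^+$ & $-2s-3$ & $4r-1+2r^2(t+1)$ & $8r+6+(2r+1)^2(t+1)$\\
$5_+$ & $2s+3$ & $[1,s,3,1,s+1,t]^+$ & $2s+3$ & $2r-5+(r^2-2r-1)t$ & $2r-1+r^2t$\\
$5_-$ & $2s+3$ & $[0,1,s+1,1,3,s,1,t]^+$ & $-2s-3$ & $2r-5+(r^2-2r-1)(t+1)$ & $2r-1+r^2(t+1)$\\
$5_0$ & & $[0,1,1,s]^+$ & $-1$ & $2s+1$ & $s+1$\\
S$_1$ & & $[2,1,2,1,1,1]^+$ & & $11$ & $30$\\
S$_2$ & & $[1,1,4,1,1,1]^+$ & & $17$ & $31$\\
S$_3$ & & $[3,1,1,1,1,2]^+$ & & $13$ & $47$\\
S$_4$ & & $[2,1,3,1,1,2]^+$ & & $23$ & $64$\\ \bottomrule
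\end{tabular}
\end{adjustbox}
\end{table}

\section{Primitive/Seifert-fibered knots with prescribed changemaker}\label{sec:knots}

\begin{definition}[\cite{Dean}]
Let $K$ lie on the surface of a genus two Heegaard splitting $S^3=\cH\cup\cH'$. It is \emph{primitive/Seifert-fibered} if attaching a two-handle along $K$ turns $\cH'$ into a solid torus and $\cH$ into a Seifert fibered space. The framing that the surface induces on $K$ is its \emph{surface slope}.
\end{definition}

Fix a row and values of its parameters. Negate the points if necessary so that $\ip U{w_0}>0$, and use the vertex basis~\eqref{eq:vertex}. Since $\ip{\eps_0}\sigma=1$, adding $\eps_0$ gives a basis of $\Z^{n+4}$. We will attach a two-handle to $X(p,q)$ that represents $\eps_0$.

From $\eps_0=\frac12(U+x_*)$ we get
\[
\ip{\eps_0}{x_*}=1,\qquad\ip{\eps_0}{x_{**}}=0,\qquad\ip{\eps_0}{x_0+\dots+x_i}=\tfrac12\big(\ip U{w_i}-1\big).
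\]
The numbers $\ip U{w_i}$ can be read off from Table~\ref{tab:segments}. They follow one of three patterns, which is recorded for each row in Table~\ref{tab:necklace}.
\begin{itemize}
\item[A$_k$:] They are $1$ for $i<k$ and $-1$ for $i\ge k$. Then $\ip{\eps_0}{x_k}=-1$.
\item[B$_k$:] They are $1$ for $i<k$ and $3$ for $i\ge k$. Then $\ip{\eps_0}{x_k}=1$.
\item[C:] They are $-1$ for $i=1$ and $1$ otherwise. Then $\ip{\eps_0}{x_1}=-1$ and $\ip{\eps_0}{x_2}=1$.
\end{itemize}
In each pattern, $\eps_0$ is orthogonal to the rest of $x_0,\dots,x_n$.

\subsection{Necklaces}
The \emph{weight} of a component of a surgery diagram is the negative of its coefficient. By slam-dunks, a component of weight $[b_0,\dots,b_k]^-$ stands for a component of weight $b_0$ with a chain attached. So the plumbing diagram of $P(p,q)$ is the open chain with weights
\begin{equation}\label{eq:plumb}
2,\quad a_0-\tfrac12,\quad a_1,\quad\dots,\quad a_{k-1},\quad[a_k,\dots,a_n]^-,
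\end{equation}
for any $1\le k\le n$. Its first component is $x_*$.

Cut an unknotted solid torus along three or more meridian disks. In each resulting ball place a \emph{clasp}, that is, two arcs hooked once together, one based on each end disk. We call the resulting closed chain of unknots a \emph{necklace}. Any twisting between the balls is allowed.

Let $\eta=\pm1$ be the product of the linking numbers of cyclically consecutive components. It does not depend on orientations. The following Kirby moves take necklaces to necklaces.
\begin{enumerate}
\item[(M1)] $(\dots,b,b',\dots)\leftrightarrow(\dots,b+\delta,\delta,b'+\delta,\dots)$ for $\delta=\pm1$. This is a blow-up at a clasp, and it multiplies $\eta$ by $\delta$.
\item[(M2)] $(\dots,b+b',\dots)\leftrightarrow(\dots,b,0,b',\dots)$. This is a handle slide and a cancellation, and it reverses $\eta$.
\item[(M3)] $(\dots,b,-s,b',\dots)\leftrightarrow(\dots,b+1,2^{[s-1]},b'+1,\dots)$ for $s\ge1$. This consists of $s-1$ blow-ups with $\delta=1$ and one blow-down with $\delta=-1$, so it reverses $\eta$.
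\end{enumerate}

\begin{lemma}\label{lem:psf}
Let $J,L_*,L_0,\dots,L_k$, $k\ge1$, be the components of a necklace in cyclic order, and suppose that surgery on it gives $S^3$. Assume that $L_*$ has weight $2$, that $L_0$ has weight in $\Z+\frac12$, and that $J,L_1,\dots,L_{k-1}$ have integral weights. Then the core $K'$ of the surgery solid torus of $J$ is primitive/Seifert-fibered, and its surface slope is the meridian of $J$.
\end{lemma}

\begin{proof}
The exterior of a clasp in its ball is the exterior of the Hopf link with its tunnel removed. It is therefore a product $T\times[0,1]$, where $T$ is a once-punctured torus. Each end of the product is an end disk, punctured twice and tubed along its arc. The meridians of the two arcs are curves in $T$ that meet once.

Glue these products along the twice-punctured disks. We find that the necklace exterior is obtained from an open book with page $T$ by drilling out one curve $\mu_L$ on a page for each component $L$. The binding is the axis of the necklace, and the page slope of $\mu_L$ is the meridian of $L$. An integral filling of $L$ restores the product structure and has core $\mu_L$.

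Split $S^3$ along the pages in the clasps $L_0L_1$ and $L_kJ$, and place $K'=\mu_J$ on the second page. Each side is $T\times[0,1]$ with a single Dehn surgery on a level curve. On the side $\cH$ this curve is $\mu_{L_0}$, and on the side $\cH'$ it is $\mu_{L_k}$. Such a curve is the core of a solid torus summand of $T\times[0,1]$, so both sides are genus two handlebodies.

Attaching a two-handle to $T\times[0,1]$ along $K'$ gives a solid torus. In it, a level curve $\mu$ is a torus knot with winding number $|\mu\cdot K'|$. For $\mu_{L_k}$ this number is $1$. So this curve is a core, and $\cH'$ becomes a solid torus.

The filling of $L_*$ gives $\pm\mu_J\pm\mu_{L_0}=2\mu_{L_*}$ in $H_1(T)$, so $\mu_{L_0}$ has winding number $2$. It is thus a regular fiber of a Seifert fibration with one singular fiber of index $2$, and its page slope is the fiber slope. The surgery slope is at distance $2$ from it. Hence $\cH$ becomes Seifert fibered over the disk, with indices $(2,2)$.
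\end{proof}

\subsection{The construction}
Three Hopf fibers with pairwise linking number $-1$ form a necklace with $\eta=-1$. Indeed, up to mirror image this torus link is the pretzel link $(-2,2,2)$. Give its components the weights $\alpha,\beta,\gamma$ from Table~\ref{tab:necklace}. We modify it according to the integer $j$ in that table.

If $j\ge1$, blow up between the last and the first component $j$ times in succession, with $\delta=1$, always counting the new component as the last. This gives $(\alpha+j,\beta,\gamma+1,2^{[j-1]},1)$. Blow up once more between the last two components, and call the new component $J$. If $j=0$, use (M2) to replace $\gamma$ by $(\gamma-2,0,2)$, and call the middle component $J$.

We obtain a necklace $N$ in which $J$ closes up the following open chain.
\[
\begin{array}{c|l|c|c}
j&\text{weights of }N\setminus J&\text{weight of }J&\eta\\ \hline
0&2,\ \alpha,\ \beta,\ \gamma-2&0&+1\\
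1&2,\ \alpha+1,\ \beta,\ \gamma+2&1&-1\\
\ge2&2,\ \alpha+j,\ \beta,\ \gamma+1,\ 2^{[j-2]},\ 3&1&-1
\end{array}
\]
Where Table~\ref{tab:necklace} leaves $\gamma$ unspecified, it affects only the last weight of this chain. We choose it so that the last weight comes out correctly in the next proof.

\begin{table}[ht]\centering
\caption{The pattern and the necklace of each row.}\label{tab:necklace}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{\qquad}llll@{}}\toprule
Row & Pattern & $(\alpha,\beta,\gamma)$ & $j$ & Row & Pattern & $(\alpha,\beta,\gamma)$ & $j$\\ \midrule
1A & A$_n$ & $(\frac32,2,1)$ & $m$ & $4_-$ & A$_2$ & $(\frac32,s+2,\gamma)$ & $1$\\
1B$_1$ & A$_n$ & $(\frac12,3,4)$ & $m+1$ & $5_+$ & B$_s$ & $(\frac12,-s,\gamma)$ & $1$\\
1B$_2$ & A$_n$ & $(\frac12,4,3)$ & $m+1$ & $5_-$ & A$_2$ & $(\frac12,s+3,\gamma)$ & $1$\\
$2_+$ & C & $(s+\frac32,2,\gamma)$ & $0$ & $5_0$ & A$_1$ & $(\frac32,1,\gamma)$ & $1$\\
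$2_-$ & A$_2$ & $(s+\frac32,2,\gamma)$ & $1$ & S$_1$ & C & $(\frac72,3,\frac12)$ & $0$\\
3A & B$_n$ & $(\frac12,-s,2)$ & $m$ & S$_2$ & C & $(\frac52,5,\frac12)$ & $0$\\
3B & B$_n$ & $(\frac12,2,-s-1)$ & $m+1$ & S$_3$ & A$_2$ & $(\frac72,3,\frac12)$ & $1$\\
$4_+$ & B$_s$ & $(\frac32,-s,\gamma)$ & $1$ & S$_4$ & A$_2$ & $(\frac52,5,\frac12)$ & $1$\\ \bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:match}
Kirby moves on $N\setminus J$ turn it into the plumbing diagram of $X(p,q)$. They carry $J$ to a knot of weight $1$ whose linking number with each vertex $x$ is $-\ip{\eps_0}x$.
\end{lemma}

\begin{proof}
Recall that $a_0=|w_0|+1$ and $a_i=|w_i|-|w_{i-1}|+2$, so these weights can be read off from Table~\ref{tab:segments}. We orient the plumbing so that adjacent vertices have linking number $1$, and $J$ so that $\operatorname{lk}(J,x_*)=-1$.

In pattern A$_k$, the chain $N\setminus J$ is already~\eqref{eq:plumb}, except that in row $5_0$ we first blow down the component of weight $\beta=1$. So $J$ clasps $x_*$ and $x_k$, and $\eta=-1$ gives $\operatorname{lk}(J,x_k)=1$.

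In pattern B$_k$, the chain has a component of weight $-s$. Remove it by (M3), or by (M2) if $s=0$. For example, in row 3A with $s\ge1$ the chain becomes $2,\ m+\frac32,\ 2^{[s-1]},\ 4,\ 2^{[m-2]},\ 3$. In every row the result is the plumbing diagram, with $J$ clasping $x_*$ and $x_k$. Now $\eta=1$, so $\operatorname{lk}(J,x_k)=-1$.

In pattern C we have $\alpha=a_0-\frac12$, $\beta=a_1-1$ and $\gamma-2=[-1,a_2-1,a_3,\dots,a_n]^-$. Expand the last weight, and let $L$ be the resulting component of weight $-1$. Orient it and the chain attached to it so that $\operatorname{lk}(L,x_1)=1$ and $\operatorname{lk}(L,x_2)=-1$. Then $\eta=1$ gives $\operatorname{lk}(L,J)=-1$. Blowing down $L$ produces the plumbing diagram with $\operatorname{lk}(x_1,x_2)=1$. It gives $J$ weight $1$, with $\operatorname{lk}(J,x_1)=1$ and $\operatorname{lk}(J,x_2)=-1$.
\end{proof}

\begin{prop}\label{prop:realize}
Let $\sigma$ be a changemaker with $\sigma^\perp\cong\Delta(p,q)$. There is a primitive/Seifert-fibered knot $K'$ with surface slope $4|q|$ and $S^3_{4|q|}(K')\cong P(p,q)$, whose changemaker in Theorem~\ref{thm:input} is $\sigma$.
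\end{prop}

\begin{proof}
By Theorem~\ref{thm:lattice}, $\sigma$ comes from a row. Attach a two-handle to $X(p,q)$ along the corresponding knot $J$. By Lemma~\ref{lem:match}, the intersection form of the result is the negative of the Gram matrix of the basis $x_*,x_{**},x_0,\dots,x_n,\eps_0$ of $\Z^{n+4}$. So its boundary $Y$ is a homology sphere.

On the other hand, $Y$ is the surgery on three Hopf fibers with weights $\alpha,\beta,\gamma$. The fiber slope has weight $1$. In every row one of the three weights is $\frac12$, $\frac32$ or $2$, and these slopes are at distance one from the fiber slope. Filling that component of the link exterior gives a thickened torus. So $Y$ is a union of two solid tori, and therefore $Y=S^3$.

Let $K'\subset S^3$ be the belt circle of the two-handle. By Lemma~\ref{lem:psf} it is primitive/Seifert-fibered, and surgery along its surface slope gives $P(p,q)$.

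Add a four-handle to obtain a closed manifold $Z$ with $(H_2(Z),-Q_Z)=\Z^{n+4}$. The last two handles form the trace of this surgery with reversed orientation. Since $Z$ is negative definite, the slope is positive, and so it equals $|H_1(P(p,q))|=4|q|$. A generator of the second homology of the trace has norm $4|q|$ and is orthogonal to $\Delta$. Hence it is $\pm\sigma$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $S^3_{4|q|}(K)\cong P(p,q)$, and let $\sigma$ be the changemaker given by Theorem~\ref{thm:input}. By Theorem~\ref{thm:lattice}, $P(p,q)$ appears in Table~\ref{tab:families}. Proposition~\ref{prop:realize} provides a Berge--Kang knot $K'$ with the same surgery and the same changemaker. By Theorem~\ref{thm:input}, $\widehat{HFK}(K')\cong\widehat{HFK}(K)$. The converse follows from Theorem~\ref{thm:lattice} and Proposition~\ref{prop:realize}.
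\end{proof}

\end{document}
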